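\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Circ}{\mathbb{S}^{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Phase shifts via coherent states]{The distribution of semiclassical phase shifts via coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gell-Redman and Hassell found the limiting distribution of the eigenvalues of the semiclassical scattering matrix for potentials on $\RR^d$ that are asymptotically homogeneous of degree $-\alpha$, where $\alpha>d$. It is the pushforward to the circle of a homogeneous measure on the line. We give a short proof of their theorem. We show that coherent states on the sphere are approximate eigenvectors of the scattering matrix, and conclude by dominated convergence. The argument uses no Fourier integral or pseudodifferential operators and no classical dynamics. It needs a bound on only one derivative of the potential, and it extends to all $\alpha>1$.
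\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$ and an energy $E>0$, and write $n=d-1$. We study the operator
$$
H_h=h^2\Delta+V-E,\qquad \Delta=-\sum_{i=1}^d\p_{x_i}^2,
$$
on $\RR^d$. The potential $V$ is smooth and real, and for some $\alpha>1$ it satisfies
\begin{equation}\label{eq:V}
|V(x)|+\la x\ra|\nabla V(x)|\le C\la x\ra^{-\alpha},\qquad
\lim_{r\to\infty}r^\alpha V(r\hat x)=v_0(\hat x)\quad(\hat x\in\Sph).
\end{equation}
Here $\la x\ra=(1+|x|^2)^{1/2}$, and $x=r\hat x$ in polar coordinates. We put $V_0(x)=v_0(\hat x)r^{-\alpha}$.

From scattering theory we take only the definition of the scattering matrix $S_h$ and its first properties at fixed $h$; see \cite[Section 2, in particular Theorem 2.8]{Y2}. The operator $S_h$ is unitary on $L^2(\Sph)$, and $S_h-\Id$ is compact. For each $\psi\in L^2(\Sph)$ there is a unique solution of $H_hu_\psi=0$ of the form
\begin{equation}\label{eq:def}
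u_\psi=r^{-n/2}\big(e^{-i\Omega}\psi(-\hat x)+e^{i\Omega}(S_h\psi)(\hat x)\big)+u_1,
\qquad \lim_{T\to\infty}\frac1T\int_{|x|<T}|u_1|^2\,dx=0,
\end{equation}
where $\Omega=\sqrt E\,r/h-\pi n/4$. (The scattering matrix of \cite{GRH} is the conjugate of this one by the antipodal map, so it has the same spectrum.) List the eigenvalues of $S_h$ with multiplicity as $e^{2i\beta_{j,h}}$, where the numbers $\beta_{j,h}\in[0,\pi)$ are the phase shifts. We count them with the measure
$$
\la\mu_h,f\ra=h^{\alpha\gamma}\sum_jf(e^{2i\beta_{j,h}}),\qquad \gamma=\frac{d-1}{\alpha-1}.
$$

The limit of $\mu_h$ is expressed through integrals of $V_0$ over oriented lines. Such a line is a pair $\ell=(\omega,\eta)$ with $\omega\in\Sph$ and $\eta\in\omega^\perp$, and we write $d\ell=d\eta\,d\omega$. For $\eta\neq0$ let
\begin{equation}\label{eq:G}
G(\ell)=-\frac1{2\sqrt E}\int_\RR V_0(\eta+t\omega)\,dt=g(\omega,\hat\eta)\,|\eta|^{1-\alpha}.
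\end{equation}
With $g_\pm=\max(\pm g,0)$, and integrating over pairs of orthogonal unit vectors, set
$$
a_1=\frac1{\alpha-1}\int g_+^\gamma\,d\hat\eta\,d\omega,\qquad
a_2=\frac1{\alpha-1}\int g_-^\gamma\,d\hat\eta\,d\omega .
$$

\medskip
\noindent\textbf{Main Theorem.}
{\itshape Suppose that \eqref{eq:V} holds with $\alpha>d$, or more generally with $\alpha>(d+1)/2$. Let $\mu$ be the pushforward under $\theta\mapsto e^{i\theta}$ of the homogeneous measure
$$
\nu=\Big(\frac{\sqrt E}{2\pi}\Big)^{d-1}\times
\begin{cases}a_1\,\theta^{-\gamma-1}\,d\theta,&\theta>0,\\ a_2\,|\theta|^{-\gamma-1}\,d\theta,&\theta<0.\end{cases}
$$
Then for each continuous $f$ on $\Circ$ that vanishes near $1$,
\begin{equation}\label{eq:main}
\lim_{h\to0}\la\mu_h,f\ra=\int_{\Circ}f\,d\mu .
\end{equation}
In fact \eqref{eq:main} holds for each Borel function $f$ that is continuous at almost every point and satisfies $|f(z)|\le C|z-1|^p$ for some $p>\gamma$.\par}
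\medskip

We prove this in Section~\ref{sec:main}, assuming one proposition whose proof fills Sections~\ref{sec:beams} and~\ref{sec:trapping}. Taking for $f$ the indicator function of an arc gives the number of eigenvalues in a sector.

\begin{corollary}
Under the same hypotheses, if $0<\theta_0<\theta_1<2\pi$ then
$$
\lim_{h\to0}h^{\alpha\gamma}\,\#\{j:\theta_0\le2\beta_{j,h}\le\theta_1\}
=\mu\big(\{e^{i\theta}:\theta_0\le\theta\le\theta_1\}\big).
$$
\end{corollary}

The theorem is due to Gell-Redman and Hassell \cite{GRH}. They assume that $\alpha>d$ and that, near infinity, $V-V_0$ is a symbol of order less than $-\alpha$, which implies \eqref{eq:V}. Remark~\ref{rem:constants} compares the constants. In Appendix~\ref{sec:slow}, which the Main Theorem does not need, we show that \eqref{eq:main} holds for all $\alpha>1$ when $f$ vanishes near $1$.

The idea of the proof is as follows. A wave that passes the origin at a large distance $L$ is hardly deflected, but it acquires a phase of size $L^{1-\alpha}/h$. This phase has order one when $L=h^{-1/(\alpha-1)}$. On that length scale, a narrow free beam along a line $\ell$ emerges multiplied by $e^{iG(\ell)}$, up to a small error. Its profile at infinity is therefore an approximate eigenvector of $S_h$. These profiles resolve the identity, so the trace of $f(S_h)$ is asymptotic to a multiple of $\int f(e^{iG(\ell)})\,d\ell$.

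We know of no earlier proof for non-central potentials other than that of \cite{GRH}. Ours departs from it in three ways.
\begin{itemize}
\item In \cite{GRH}, $S_h$ is described as a Fourier integral operator, uniformly up to fibre infinity. This rests on the calculus of Hassell and Wunsch \cite{HW}, extended to conormal potentials. We use instead a free wave multiplied by a cutoff and by a function of one variable.
\item There the limit measure is recovered from the traces of $S_h^k-\Id$. This requires a composition formula, a bound on the accumulation of eigenvalues at $1$, and a density argument. Approximate eigenvectors handle all functions of $S_h$ at once, so these steps disappear.
\item There trapping energies are reduced to nontrapping ones by a resolvent identity. Here one monotonicity formula covers all energies.
\end{itemize}

The ingredients have a history. The scale $L$ and the straight-line, or eikonal, phase are familiar from work on the total cross-section \cite{Y1,So,RT}, whose average over directions corresponds to $f(z)=|z-1|^2$. Bulger and Pushnitski \cite{BP1,BP2} obtained high energy eigenvalue densities given by integrals over lines, using pseudodifferential operators and traces of powers. The work closest to our method is that of Ingremeau \cite{I2}. For compactly supported nontrapping potentials he computed the action of $S_h$ on Gaussian states by constructing beams, and he proved a resolution of the identity of which Lemma~\ref{lem:frame} is a variant; see also \cite{GI}. Proposition~\ref{prop:ext} is a version for generalized eigenfunctions of the exterior resolvent bound of Burq \cite{Bu} and Cardoso and Vodev \cite{CV}. We prove it by adapting Datchev's argument \cite{Da}, with the weight $r^2$ that Shapiro \cite{Sh} used in dimension two. For phase shifts of central potentials see \cite{SY}, and for their equidistribution when $V$ has compact support see \cite{DGHH,GHZ,I1}.

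\section{The scattering matrix and coherent states}\label{sec:coherent}

\subsection{Rescaling}
Replacing $(h,V,E)$ by $(h/\sqrt E,V/E,1)$ leaves the scattering matrix unchanged. Since $\alpha\gamma=n+\gamma$, it multiplies both $\mu_h$ and $\mu$ by $E^{-\alpha\gamma/2}$. So from now on $E=1$. Put
$$
L=h^{-1/(\alpha-1)},\qquad \eps=h/L=L^{-\alpha},\qquad\text{so that}\quad \eps^n=h^{\alpha\gamma}.
$$
In the variable $y=x/L$ the operator $H_h$ becomes
$$
P=\eps^2\Delta+\eps V_L-1,\qquad V_L(y)=L^\alpha V(Ly),
$$
and \eqref{eq:V} gives, for $y\ne0$,
\begin{equation}\label{eq:VL}
|V_L(y)|+|y||\nabla V_L(y)|\le C|y|^{-\alpha},\qquad \lim_{h\to0}V_L(y)=V_0(y).
\end{equation}
We always take $h$ small, and in particular $\eps\le1/2$. Constants $C$ do not depend on $h$. Norms and inner products are those of $L^2(\Sph)$.

\subsection{Coherent states on the sphere}
Fix a real radial function $\Theta\in C_c^\infty(\RR^n)$, supported in the unit ball, with $\int\Theta^2=1$. Given a line $\ell=(\omega,\eta)$, let $\xi'$ denote the projection of $\xi\in\Sph$ to $\omega^\perp\simeq\RR^n$. Define $e_\ell\in C^\infty(\Sph)$ by
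$$
e_\ell(\xi)=\eps^{-n/4}(\xi\cdot\omega)^{1/2}\,\Theta(\xi'/\sqrt\eps)\,e^{-i\xi'\cdot\eta/\eps}
\quad\text{if }\xi\cdot\omega>0,
$$
and $e_\ell(\xi)=0$ otherwise. On this hemisphere $d\xi=d\xi'/(\xi\cdot\omega)$, so $\|e_\ell\|=1$.

\begin{lemma}\label{lem:frame}
There are constants $Z_\eps$, tending to $(2\pi)^n$ as $\eps\to0$, such that
$$
\int|\la\psi,e_\ell\ra|^2\,d\ell=Z_\eps\,\eps^n\|\psi\|^2\qquad\text{for all }\psi\in L^2(\Sph).
$$
\end{lemma}

\begin{proof}
For fixed $\omega$, Plancherel's theorem in the variable $\xi'$ gives
$$
\int_{\omega^\perp}|\la\psi,e_{(\omega,\eta)}\ra|^2\,d\eta
=(2\pi\eps)^n\int_{\Sph}|\psi(\xi)|^2\,\frac{|e_{(\omega,0)}(\xi)|^2}{\xi\cdot\omega}\,d\xi .
$$
The fraction is a function of $\xi\cdot\omega$ alone. Its integral in $\omega$ is therefore a constant, equal to its integral in $\xi$. This constant lies between $1$ and $(1-\eps)^{-1/2}$.
\end{proof}

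Here is the only property of $S_h$ as $h\to0$ that the Main Theorem requires.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:V} with $\alpha>1$.

(i) If $0<\delta<\alpha-1$, then $\|(S_h-\Id)e_\ell\|\le C_\delta\la\eta\ra^{1-\alpha+\delta}$, uniformly in $\ell=(\omega,\eta)$ and in small $h$.

(ii) For each fixed $\ell$ with $\eta\neq0$, we have $\|(S_h-e^{iG(\ell)})e_\ell\|\to0$ as $h\to0$.
\end{proposition}

The proof is in Section~\ref{sec:beams}.

\section{Proof of the main theorem}\label{sec:main}

We first write $\mu$ as an integral over lines. Fix $(\omega,\hat\eta)$ with $g\neq0$ and substitute $\theta=g|\eta|^{1-\alpha}$. The measure $|\eta|^{n-1}d|\eta|$ becomes $(\alpha-1)^{-1}|g|^\gamma|\theta|^{-\gamma-1}d\theta$, on the half-line where $\theta$ has the sign of $g$. Thus $\nu$ is the pushforward under $G$ of $(2\pi)^{-n}d\ell$, restricted to $\{G\neq0\}$. Since $f(1)=0$, it follows that
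\begin{equation}\label{eq:mu}
\int f\,d\mu=(2\pi)^{-n}\int f(e^{iG(\ell)})\,d\ell .
\end{equation}
Since $\nu$ is absolutely continuous and $f$ is continuous at $1$, it also follows that $f$ is continuous at $e^{iG(\ell)}$ for almost every $\ell$.

Next we do the same for $\mu_h$. Let $\psi_j$ be an orthonormal basis of eigenvectors of $S_h$, with eigenvalues $z_j=e^{2i\beta_{j,h}}$. Let
$$
\lambda_{\ell,h}=\sum_j|\la\psi_j,e_\ell\ra|^2\,\delta_{z_j}
$$
be the spectral measure of $S_h$ in the state $e_\ell$, a probability measure on $\Circ$. Lemma~\ref{lem:frame}, applied to each $\psi_j$, gives
\begin{equation}\label{eq:trace}
\la\mu_h,f\ra=\eps^n\sum_jf(z_j)=Z_\eps^{-1}\int\Big(\int_{\Circ}f\,d\lambda_{\ell,h}\Big)d\ell ,
\end{equation}
provided that the right side is finite with $|f|$ in place of $f$.

The hypothesis $\alpha>(d+1)/2$ says that $\gamma<2$, so we may assume $\gamma<p\le2$. By H\"older's inequality and Proposition~\ref{prop:key}(i),
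$$
\int|f|\,d\lambda_{\ell,h}\le C\Big(\int|z-1|^2\,d\lambda_{\ell,h}\Big)^{p/2}
=C\|(S_h-\Id)e_\ell\|^p\le C\la\eta\ra^{-p(\alpha-1-\delta)} .
$$
As $p(\alpha-1)>n$, the right side is integrable in $\ell$ when $\delta$ is small.

Proposition~\ref{prop:key}(ii) says that $\int|z-e^{iG(\ell)}|^2d\lambda_{\ell,h}\to0$. Since $f$ is bounded, $\int f\,d\lambda_{\ell,h}\to f(e^{iG(\ell)})$ whenever $f$ is continuous at $e^{iG(\ell)}$, and so for almost every $\ell$. By dominated convergence, \eqref{eq:trace} tends to \eqref{eq:mu}. \qed

\begin{remark}\label{rem:constants}
In \cite{GRH}, with $E=1$, the function $g|\eta|^{1-\alpha}$ is introduced as the leading term of a generating function $\tilde G$. The quantity $\tilde G-\eta\cdot\p_\eta\tilde G$ is the integral of $x\cdot\nabla V$ along a trajectory, which to leading order is a straight line traversed at speed $2$. Euler's identity, applied to both sides, shows that this $g$ is the one in \eqref{eq:G}. The 2015 preprint of \cite{GRH} has two misprints in the formula for $\nu$. The exponent appears as $-\gamma+1$, although the proof there gives $-\gamma-1$, and the factor $1/(\alpha-1)$ in $a_1,a_2$ appears with the opposite sign.
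\end{remark}

\section{Beams and approximate eigenvectors}\label{sec:beams}

We prove Proposition~\ref{prop:key} by pairing an approximate solution with the exact solutions $u_\psi$. The approximate solution vanishes near the origin, so we need to control $u_\psi$ only outside a ball. The following bound is proved in Section~\ref{sec:trapping}.

\begin{proposition}\label{prop:ext}
Assume \eqref{eq:V} with $\alpha>1$. There are $R_0$ and $C$ such that, for all small $h$, all $R\ge R_0$ and all $\psi\in L^2(\Sph)$,
$$
\int_{R_0<|x|<R}|u_\psi|^2\,dx\le CR\|\psi\|^2 .
$$
\end{proposition}

\subsection{A pairing formula}
The function $U_\psi(y)=L^{n/2}u_\psi(Ly)$ solves $PU_\psi=0$. It satisfies \eqref{eq:def} in the variable $y$, with $r=|y|$ and $\Omega=r/\eps-\pi n/4$. Proposition~\ref{prop:ext} gives
\begin{equation}\label{eq:ext}
\int_{R_0/L<|y|<R}|U_\psi|^2\,dy\le CR\|\psi\|^2,\qquad
\int_{|y|>R_0/L}\la y\ra^{-1-2\delta}|U_\psi|^2\,dy\le C_\delta\|\psi\|^2
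\end{equation}
for all $R,\delta>0$. The second bound follows from the first by summing over dyadic shells.

When $V=0$ and $\phi$ is smooth, the solution $U_\phi$ is the free wave
$$
U^0_\phi(y)=(2\pi\eps)^{-n/2}\int_{\Sph}e^{iy\cdot\xi/\eps}\phi(\xi)\,d\xi .
$$
Indeed, for fixed $\eps$ and $r\to\infty$, stationary phase gives the classical expansions
\begin{equation}\label{eq:free}
\begin{aligned}
r^{n/2}U^0_\phi&=e^{i\Omega}\phi(\hat y)+e^{-i\Omega}\phi(-\hat y)+O(1/r),\\
r^{n/2}\eps\p_rU^0_\phi&=ie^{i\Omega}\phi(\hat y)-ie^{-i\Omega}\phi(-\hat y)+O(1/r).
\end{aligned}
\end{equation}
To average over large radii we fix $0\le\kappa\in C_c^\infty((0,1))$ with $\int\kappa=1$, and put $\kappa_T(r)=T^{-1}\kappa(r/T)$.

\begin{lemma}\label{lem:pair}
Let $\phi\in C^\infty(\Sph)$. Let $m\in C^\infty(\RR^d)$ vanish for $|y|\le R_0/L$, with $m$ and $\nabla m$ bounded. Suppose there are constants $m_\pm$ such that $m(\pm r\xi)\to m_\pm$ and $\nabla m(\pm r\xi)\to0$ as $r\to\infty$, uniformly for $\xi\in\supp\phi$. Put $F=\eps^{-1}P(mU^0_\phi)$, and suppose that $\la y\ra^{1/2+\delta}F\in L^2(\RR^d)$, where $\delta>0$. Then
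\begin{equation}\label{eq:pair}
\la(m_-S_h-m_+)\phi,S_h\psi\ra=\frac1{2i}\int F\,\overline{U_\psi}\,dy\qquad\text{for all }\psi\in L^2(\Sph),
\end{equation}
and
\begin{equation}\label{eq:quasi}
\|(m_-S_h-m_+)\phi\|^2\le C_\delta\int\la y\ra^{1+2\delta}|F|^2\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u=mU^0_\phi$ and $\tau_T(y)=\int_{|y|}^\infty\kappa_T(r)\,dr$. Since $\tau_T$ has compact support and $PU_\psi=0$,
$$
0=\eps^{-1}\int P(\tau_T\tilde u)\,\overline{U_\psi}\,dy
=\int\big(\tau_TF+2\kappa_T\,\eps\p_r\tilde u+\eps(\Delta\tau_T)\tilde u\big)\overline{U_\psi}\,dy .
$$
Let $T\to\infty$ with $h$ fixed. The first term tends to $\int F\overline{U_\psi}$, by \eqref{eq:ext}. The third is $O(1/T)$, because $\Delta\tau_T=O(T^{-2})$ and $\int_{|y|<T}|\tilde uU_\psi|=O(T)$. In the second, insert \eqref{eq:def} together with
$$
r^{n/2}\eps\p_r\tilde u=im_+e^{i\Omega}\phi(\hat y)-im_-e^{-i\Omega}\phi(-\hat y)+o(1),
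$$
which follows from \eqref{eq:free}. The remainders contribute $o(1)$, and so do the cross terms, since $\int\kappa_Te^{\pm2i\Omega}dr\to0$. The second term therefore tends to $2i\big(m_+\la\phi,S_h\psi\ra-m_-\la\phi,\psi\ra\big)$. As $S_h$ is unitary, this proves \eqref{eq:pair}. The Cauchy--Schwarz inequality and \eqref{eq:ext} then give \eqref{eq:quasi}.
\end{proof}

\subsection{Free beams}
Given $\ell=(\omega,\eta)$, we use the coordinates $y=\eta+t\omega+s$, with $t\in\RR$ and $s\in\omega^\perp$. Write
$$
U^0_{e_\ell}=e^{it/\eps}A,\qquad B=|A|+\sqrt\eps\,|\nabla A|,\qquad \rho=1+\frac{|s|}{\sqrt\eps\,\la t\ra}.
$$
We have $|s|\le(\rho-1)\la t\ra$, and $\la t\ra$ is at most both $\la y\ra$ and $\la\eta+t\omega\ra$. Hence
\begin{equation}\label{eq:peetre}
\rho^{-1}\la\eta+t\omega\ra\le\la y\ra\le\rho\,\la\eta+t\omega\ra .
\end{equation}
The next lemma says that $U^0_{e_\ell}$ is a beam of width $\sqrt\eps\la t\ra$ around $\ell$.

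\begin{lemma}\label{lem:beam}
For $b>1$ and $k\ge0$ we have, uniformly in $\ell$ and $\eps$,
$$
\int\la y\ra^{-b}\rho^kB^2\,dy\le C_{b,k}\la\eta\ra^{1-b}.
$$
\end{lemma}

\begin{proof}
Substitute $\xi'=\sqrt\eps\,\zeta$ in the integral defining $U^0_{e_\ell}$, and put $c=\xi\cdot\omega=(1-\eps|\zeta|^2)^{1/2}$. Since $(1-c)/\eps=|\zeta|^2/(1+c)$, we obtain
$$
A=(2\pi)^{-n/2}\eps^{-n/4}\int_{\RR^n}e^{is\cdot\zeta/\sqrt\eps}\,\Big[e^{-it|\zeta|^2/(1+c)}\,c^{-1/2}\,\Theta(\zeta)\Big]d\zeta .
$$
The bracket is supported in the unit ball, and its $\zeta$-derivatives of order $j$ are $O(\la t\ra^j)$, uniformly in $\eps\le1/2$. Applying $\sqrt\eps\,\nabla_s$ or $\p_t$ to $A$ multiplies the bracket by $i\zeta$ or by $-i|\zeta|^2/(1+c)$, which preserves these properties. By Plancherel's theorem, $\int|s/\sqrt\eps|^{2j}B^2ds\le C_j\la t\ra^{2j}$ for every integer $j\ge0$. Thus $\int\rho^kB^2ds\le C_k$ for all $k$ and $t$. By \eqref{eq:peetre}, the integral in the lemma is at most
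$$
\int_\RR\la\eta+t\omega\ra^{-b}\int_{\omega^\perp}\rho^{k+b}B^2\,ds\,dt
\le C\int_\RR(\la\eta\ra^2+t^2)^{-b/2}\,dt\le C\la\eta\ra^{1-b}.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
We apply Lemma~\ref{lem:pair} to $\phi=e_\ell$, with two choices of $m$. Since $(\eps^2\Delta-1)U^0_{e_\ell}=0$, the product rule gives
$$
e^{-it/\eps}F=(V_Lm-2i\p_tm+\eps\Delta m)A-2\eps\nabla m\cdot\nabla A,
$$
and so
\begin{equation}\label{eq:F}
|F|\le\big(|V_Lm-2i\p_tm|+2\sqrt\eps\,|\nabla m|+\eps|\Delta m|\big)B .
\end{equation}
Fix $0<\delta<\alpha-1$ and put $b=2\alpha-1-2\delta$, so that $b>1$. Fix also a smooth function $\chi$ with $\chi(y)=0$ for $|y|\le1/4$ and $\chi(y)=1$ for $|y|\ge1/2$.

(i) Take $m=\chi$, so that $m_\pm=1$. By \eqref{eq:VL} and \eqref{eq:F}, $|F|\le C\la y\ra^{-\alpha}B$. Then \eqref{eq:quasi} and Lemma~\ref{lem:beam} give
$$
\|(S_h-\Id)e_\ell\|^2\le C\int\la y\ra^{-b}B^2\,dy\le C\la\eta\ra^{2(1-\alpha+\delta)} .
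$$

(ii) Now $\ell$ is fixed, constants may depend on it, and $h$ is so small that $R_0/L\le|\eta|/4$. Take
$$
m=\chi_\eta(y)\,e^{i\Phi(t)},\qquad \chi_\eta(y)=\chi(y/|\eta|),\qquad
\Phi(t)=-\frac12\int_{-\infty}^tV_L(\eta+t'\omega)\,dt' .
$$
By \eqref{eq:VL}, $|\nabla m|+|\Delta m|\le C\la t\ra^{-\alpha}$. Since $\xi\cdot\omega\ge1/\sqrt2$ on $\supp e_\ell$, we have $m_-=1$ and $m_+=e^{i\Phi(\infty)}$. Moreover $V_Lm-2i\p_tm=e^{i\Phi}q$, where
$$
q=\chi_\eta\,\big(V_L(y)-V_L(\eta+t\omega)\big)-2i\p_t\chi_\eta .
$$
The function $q$ vanishes at $s=0$, because $\chi_\eta=1$ near the line $\ell$. Also $|\nabla_sq|\le C\la t\ra^{-\alpha-1}$ everywhere, by \eqref{eq:VL} and because $\nabla\chi_\eta$ has compact support. Hence $|q|\le C|s|\la t\ra^{-\alpha-1}\le C\sqrt\eps\,\rho\la t\ra^{-\alpha}$. Now \eqref{eq:F} and \eqref{eq:peetre} give
$$
|F|\le C\sqrt\eps\,\rho\la t\ra^{-\alpha}B\le C\sqrt\eps\,\rho^{1+\alpha}\la y\ra^{-\alpha}B .
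$$
By \eqref{eq:quasi} and Lemma~\ref{lem:beam}, $\|(S_h-e^{i\Phi(\infty)})e_\ell\|^2\le C\eps$. Finally $\Phi(\infty)\to G(\ell)$ as $h\to0$, by \eqref{eq:VL} and dominated convergence. \qed

\section{The exterior bound at arbitrary energies}\label{sec:trapping}

It remains to prove Proposition~\ref{prop:ext}. At a trapping energy $u_\psi$ may be very large near the origin. All we need from that region, however, is the sign of a certain energy.

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We return to the variable $x$, and a prime denotes $\p_r$. Let $\sigma\ge0$ be a smooth, compactly supported function on $[0,\infty)$, to be chosen independently of $h$. The solution $u_\psi$ is smooth, by elliptic regularity. Put
$$
v(r)=r^{n/2}\exp\Big(-\frac1h\int_r^\infty\sigma\Big)\,u_\psi(r\,\cdot)\in C^\infty(\Sph).
$$
In polar coordinates the equation $H_hu_\psi=0$ reads
\begin{equation}\label{eq:ode}
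h^2v''=2h\sigma v'+r^{-2}\Lambda v-Qv,
\end{equation}
where
$$
\Lambda=h^2\Big(\Delta_{\Sph}+\frac{n(n-2)}4\Big)\ge-\frac{h^2}4,\qquad Q=1-V+\sigma^2-h\sigma' .
$$
Define the energy
$$
\En(r)=\|hv'\|^2-r^{-2}\la\Lambda v,v\ra+\la Qv,v\ra .
$$
By \eqref{eq:ode}, $\En'=4h\sigma\|v'\|^2+2r^{-3}\la\Lambda v,v\ra+\la Q'v,v\ra$. So for any weight $w(r)$ with $w\ge0$ and $w'\ge0$,
\begin{equation}\label{eq:mono}
(w\En)'\ge\Big(\frac{2w}r-w'\Big)r^{-2}\la\Lambda v,v\ra+\la(wQ)'v,v\ra .
\end{equation}

\emph{Step 1: the energy is nonnegative.} Choose $R_1\ge1$ so that $|2V+rV'|\le1/2$ for $r\ge R_1$. On $[0,R_1]$ let $\sigma$ be a constant with $2\sigma^2\ge\sup|2V+rV'|$. Beyond $R_1$ let $\sigma$ decrease to zero so slowly that $|2r\sigma\sigma'|\le1/2$; a slowly varying cutoff function of $\log r$ will do. Then, for small $h$,
$$
r^{-1}(r^2Q)'=2+(2\sigma^2-2V-rV')+2r\sigma\sigma'-h(2\sigma'+r\sigma'')\ge1-Ch\ge0 .
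$$
With $w=r^2$ the term in \eqref{eq:mono} containing $\Lambda$ vanishes, so $r^2\En$ is nondecreasing. As $r\to0$ with $h$ fixed, $v$, $rv'$ and $\Lambda v$ are $O(r^{n/2})$, so $r^2\En\to0$. Therefore $\En\ge0$ for all $r$.

\emph{Step 2: the energy controls the mass.} Take $R_0\ge1$ beyond the support of $\sigma$. For $R\ge R_0$ let $w=r/(r+R)$, so that $w'=R/(r+R)^2$. For $r\ge R_0$ we have $Q=1-V$ and $rw'\le w\le2r^2w'$. Hence \eqref{eq:mono} gives
$$
(w\En)'\ge w'\Big(1-\frac{h^2}r-\sup_{|x|=r}\big(|V|+2r^2|V'|\big)\Big)\|v\|^2\ge\frac12w'\|v\|^2 .
$$
The last inequality holds once $R_0$ is large, independently of $R$ and $h$, because $\alpha>1$. In particular $w\En$ is nondecreasing on $[R_0,\infty)$. Since $\En(R_0)\ge0$, and $w'\ge1/(4R)$ for $r\le R$, integration yields
\begin{equation}\label{eq:mass}
\frac1{8R}\int_{R_0<|x|<R}|u_\psi|^2\,dx\le\lim_{r\to\infty}w\En\le\liminf_{T\to\infty}\int\kappa_T\,\En\,dr .
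\end{equation}

\emph{Step 3: the energy at infinity.} For large $r$, \eqref{eq:ode} shows that
$$
\En=\tfrac12h^2\big(\|v\|^2\big)''-2r^{-2}\la\Lambda v,v\ra+2\la Qv,v\ra\le\tfrac12h^2\big(\|v\|^2\big)''+3\|v\|^2 .
$$
Multiply by $\kappa_T$ and integrate by parts twice. For large $T$ this gives
$$
\int\kappa_T\,\En\,dr\le\int\big(\tfrac12h^2\kappa_T''+3\kappa_T\big)\|v\|^2\,dr\le\frac CT\int_{|x|<T}|u_\psi|^2\,dx .
$$
By \eqref{eq:def} and unitarity, the upper limit of the right side is at most $4C\|\psi\|^2$. Together with \eqref{eq:mass}, this proves the proposition.
\end{proof}

The proof of the Main Theorem is now complete.

\appendix

\section{Slower decay}\label{sec:slow}

\begin{theorem}
Assume \eqref{eq:V} with any $\alpha>1$. Then \eqref{eq:main} holds for each bounded Borel function $f$ that vanishes near $1$ and is continuous at almost every point.
\end{theorem}

\begin{proof}
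Suppose that $f(z)=0$ for $|z-1|<c_0$. Let $\Pi$ be the spectral projection of $S_h$ for the set $|z-1|\ge c_0$, and put
$$
J(N)=\int_{|\eta|\ge N}\|\Pi e_\ell\|^2\,d\ell .
$$
Since $\Pi$ has finite rank, $J(0)$ is finite by Lemma~\ref{lem:frame}. In Section~\ref{sec:main} the condition $\alpha>(d+1)/2$ served only to dominate the integrand of \eqref{eq:trace}. That integrand is at most $\|\Pi e_\ell\|^2\sup|f|$ in modulus, and bounded convergence applies on each set $|\eta|\le N$. It therefore suffices to show that $J(N)\to0$ as $N\to\infty$, uniformly in small $h$.

Take $m=\chi$ in \eqref{eq:pair} and split the integral at $|y|=M$, where $M\ge1$. This writes $S_h-\Id=K+K'$, where
$$
\la K'\phi,S_h\psi\ra=\frac1{2i}\int_{|y|>M}V_L\,U^0_\phi\,\overline{U_\psi}\,dy .
$$
The first bound in \eqref{eq:ext} holds for $U^0_\phi$ as well, being the case $V=0$. Using it on dyadic shells gives $\|K'\|\le CM^{1-\alpha}$. For the inner part, \eqref{eq:ext}, \eqref{eq:F} and Lemma~\ref{lem:beam} with $b=d+1$ give
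$$
\|Ke_\ell\|^2\le CM\int_{|y|<M}B^2\,dy\le C_M\la\eta\ra^{-d}.
$$
Applying Lemma~\ref{lem:frame} to $(K')^*\psi_j$ and to $\psi_j$, for each eigenvector $\psi_j$ in the range of $\Pi$, shows that $\int\|\Pi K'e_\ell\|^2d\ell\le\|K'\|^2J(0)$. Since
$$
c_0\|\Pi e_\ell\|\le\|\Pi(S_h-\Id)e_\ell\|\le\|Ke_\ell\|+\|\Pi K'e_\ell\|,
$$
we conclude that
$$
J(N)\le C_M\la N\ra^{-1}+CM^{2-2\alpha}J(0).
$$
Taking $N=0$ and $M$ large shows that $J(0)$ is bounded uniformly in $h$. Taking first $M$ and then $N$ large now makes $J(N)$ as small as we wish.
\end{proof}

\end{document}
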